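# A short proof of the sharp Hardy–Leray and Rellich–Leray inequalities for curl-free fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Hamamoto and Takahashi's sharp Hardy–Leray inequality for curl-free vector fields, in every dimension $N\ge2$ and for every power weight. We expand the Cartesian components of the field in spherical harmonics. Only the spherical mean contributes with the wrong sign, and the divergence theorem shows that the part of degree two compensates for it. We also give a short proof of the companion Rellich–Leray inequality.

## 1. Introduction

Throughout, $N\ge2$, $\gamma\in\mathbb R$ and $\alpha_s=s(s+N-2)$. The field $u\in C_c^\infty(\mathbb R^N;\mathbb R^N)$ is curl-free, that is, $u=\nabla\phi$ for a smooth function $\phi$. The following two theorems are due to Hamamoto and Takahashi [HT1].

**Theorem 1 (Hardy–Leray).** *Let $a=\gamma+\frac N2-1$, and assume $u(0)=0$ if $a\le0$. Then*
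$$
\int_{\mathbb R^N}|\nabla u|^2|x|^{2\gamma}dx\ \ge\ (a^2+K)\int_{\mathbb R^N}|u|^2|x|^{2\gamma-2}dx,
\qquad
K=\min\Big\{N-1,\ \frac{2(N-1)a^2}{(a-1)^2+N-1}\Big\}.
$$
*The constant is sharp.*

The second entry gives the minimum exactly when $(a+1)^2\le N+1$. Thus $a^2+K$ is the constant of [HT1]:
$$
H_{N,\gamma}=\begin{cases}
\big(\gamma+\frac N2-1\big)^2\,\dfrac{3(N-1)+(\gamma+\frac N2-2)^2}{N-1+(\gamma+\frac N2-2)^2}&\text{if }|\gamma+\frac N2|\le\sqrt{N+1},\\[2ex]
\big(\gamma+\frac N2-1\big)^2+N-1&\text{otherwise.}
\end{cases}
$$

**Theorem 2 (Rellich–Leray).** *Let $a=\gamma+\frac N2-2$ and $\varepsilon=1-a$, and assume $\int|u|^2|x|^{2\gamma-4}dx<\infty$. Then*
$$
\int_{\mathbb R^N}|\Delta u|^2|x|^{2\gamma}dx\ \ge\ \Big(\min_{\nu=0,1,2,\dots}R_\nu\Big)\int_{\mathbb R^N}|u|^2|x|^{2\gamma-4}dx,
$$
*where*
$$
R_0=(\varepsilon-2)^2(\varepsilon+N-2)^2,\qquad
R_\nu=\frac{(\varepsilon-2)^2+\alpha_\nu}{\varepsilon^2+\alpha_\nu}\,(\alpha_\varepsilon-\alpha_\nu)^2\quad(\nu\ge1).
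$$
*The constant is sharp.*

For $\varepsilon\ne0$, the number $R_0$ is the value of the second formula at $\nu=0$. For $\varepsilon=0$, the minimum equals $\min\{4(N-2)^2,(N+3)(N-1)\}$. These are the two cases stated separately in [HT1]. That paper excludes $a=0$ from both theorems; we do not need to.

### Previous proofs

For $N=2$, Theorem 1 is equivalent to a theorem of Costin and Maz'ya [CM]. The proof in [HT1] follows their method. It writes the curl-free condition in a polar frame, derives commutation formulas for the spherical Laplacian, and takes a Fourier transform in $\log|x|$. It then minimizes a rational function of the frequency and the spherical eigenvalue, with several case distinctions.

The simplest earlier proof of the full Theorem 1 that I know of is Hamamoto and Takahashi's second one [HT2], which also gives a remainder term. As they recall in [HT3, §§2.2 and 3.2], it represents $v=|x|^au$ by a radial and a spherical scalar potential. For the spherical potential $\varphi$, with $t=\log|x|$, it establishes the identity
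$$
\iint|\nabla_\sigma v|^2=\iint\Big((\Delta_\sigma\varphi)^2+\big((a+1)^2-2N\big)|\nabla_\sigma\varphi|^2+|\partial_t\nabla_\sigma\varphi|^2+(N-1)|v|^2\Big).
$$
This form must then be compared with $\iint|v|^2$. The same representation is used there for Theorem 2.

The inequalities of Cazacu, Flynn and Lam [CFL] (see also [DN]) contain Theorem 1 as a limiting case, but only in the range where $K=N-1$.

### What is new

The theorems are known, and the proofs are the contribution.

* For Theorem 1, the curl-free condition enters only through Lemma 3. This is a statement about a single sphere, independent of the weight, proved by the divergence theorem and Cauchy–Schwarz. The sharp inequality then follows from one chain of estimates, valid for all $N$ and $\gamma$. We need no polar frame, commutation formula, second-order energy identity, Fourier transform or minimization over modes.
* For Theorem 2, we use $\Delta\nabla\phi=\nabla\Delta\phi$ and keep the radial operator factored. The elementary identity (8) then replaces the analysis of rational functions.

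The tools in Section 2 are standard. Combining spherical harmonics with one-dimensional Hardy inequalities is familiar from scalar Hardy–Rellich inequalities [TZ, GM, C]. Lemma 3 is motivated by the classical fact that the gradient of $f(r)Y(\sigma)$, with $Y$ of degree $\nu$, has Cartesian components of degrees $\nu\pm1$. In the plane, Das [D] obtains a non-sharp $L^p$ estimate from the related fact that a potential with no first harmonics has a gradient with zero circular means.

## 2. Standard tools

Write $x=r\sigma$ with $\sigma\in S=\mathbb S^{N-1}$, and let $d\sigma$ be the uniform probability measure on $S$. With $a$ as in the theorem being proved, put
$$
D=r\partial_r=x\cdot\nabla,\qquad \|F\|^2=\int_0^\infty\!\!\int_S|F(r\sigma)|^2\,d\sigma\;r^{2a-1}dr .
$$
Theorem 1 compares $\|r\nabla u\|^2$ with $\|u\|^2$, and Theorem 2 compares $\|r^2\Delta u\|^2$ with $\|u\|^2$.

**Spherical harmonics** (see [SW, Ch. IV]). The spherical harmonics of degree $\nu$ are the restrictions to $S$ of the homogeneous harmonic polynomials of degree $\nu$. They satisfy $-\Delta_\sigma Y=\alpha_\nu Y$, and $L^2(S)$ is the orthogonal sum of these eigenspaces. Let $\Pi_\nu$ be the orthogonal projections onto them. For smooth $F$,
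$$
\int_S|F|^2=\sum_\nu\int_S|\Pi_\nu F|^2,\qquad \int_S|\nabla_\sigma F|^2=\sum_\nu\alpha_\nu\int_S|\Pi_\nu F|^2. \tag{1}
$$
On vector fields, $\Pi_\nu$ and $\nabla_\sigma$ act on each Cartesian component. Note that $\alpha_0=0$, $\alpha_1=N-1$ and $\alpha_2=2N$.

**Hardy's identity.** Call a smooth function or field $F$ on $\mathbb R^N\setminus\{0\}$ *admissible* if it vanishes for large $r$ and there is $k>-a$ such that $D^jF=O(r^k)$ as $r\to0$ for every $j\ge0$. For such $F$, integrating
$$\partial_r(r^{2a}|F|^2)=2r^{2a-1}F\cdot(D+a)F$$
shows that $F$ and $(D+a)F$ are orthogonal. Hence
$$
\|(D+c)F\|^2=(c-a)^2\|F\|^2+\|(D+a)F\|^2\qquad(c\in\mathbb R). \tag{2}
$$

**The functions we use are admissible.** In Theorem 1 we may assume $\|r\nabla u\|<\infty$. Let $k$ be the degree of the first nonzero Taylor term of $u$ at $0$; if there is none, take any integer $k>|a|$. Then $k>-a$. In Theorem 2 this is forced by $\|u\|<\infty$. In Theorem 1 it is forced by $\|r\nabla u\|<\infty$ if $k\ge1$, while $k=0$ is allowed only if $a>0$.

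Normalize $\phi(0)=0$. By Taylor's theorem, $D^ju$ and $D^j(\phi/r)$ are $O(r^k)$. Also, $\phi$ is constant for large $r$, since $N\ge2$. Therefore $u$ is admissible, and so is
$$
h_Y(r)=\frac1r\int_S\phi(r\sigma)Y(\sigma)\,d\sigma \tag{3}
$$
for every spherical harmonic $Y$ of degree at least $1$. For $Y=1$ we only need that $(D+1)h_Y=\int_Su\cdot\sigma\,d\sigma$ is admissible.

**Test functions.** Fix $0\ne\chi\in C_c^\infty(\mathbb R)$ and let $\eta=\eta_\delta(r)=r^{-a}\chi(\delta\log r)$ for $\delta>0$. Then $(D+a)^j\eta=\delta^jr^{-a}\chi^{(j)}(\delta\log r)$ has norm $O(\delta^j)\|\eta\|$. So for every polynomial $p$,
$$
\|p(D)\eta\|\,/\,\|\eta\|\longrightarrow|p(-a)|\qquad(\delta\to0). \tag{4}
$$

## 3. Proof of Theorem 1

**Lemma 3.** *Let $u=\nabla\phi$ and $g(r)=\frac1r\int_S\phi(r\sigma)\,\sigma\,d\sigma$. Then, at every radius $r>0$,*
$$
\Pi_0u=(D+N)g,\qquad \int_S|\Pi_2u|^2\,d\sigma\ge(N-1)|Dg|^2 .
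$$

*Proof.* The divergence theorem on the ball of radius $r$ gives $r^Ng(r)=\int_0^r(\Pi_0u)(s)\,s^{N-1}ds$. Differentiating this formula, and also the formula $rg=\int_S\phi\,\sigma\,d\sigma$, we get
$$
(D+N)g=\Pi_0u=\int_Su\,d\sigma,\qquad (D+1)g=\int_S(u\cdot\sigma)\,\sigma\,d\sigma .
$$
For a unit vector $e$, put $Z_e(\sigma)=N(e\cdot\sigma)\sigma-e$. Subtract the first equation from $N$ times the second and take the inner product with $e$:
$$
(N-1)\,e\cdot Dg=\int_SZ_e\cdot u\,d\sigma .
$$
The field $Z_e$ is the restriction of the harmonic quadratic $N(e\cdot x)x-|x|^2e$. So we may replace $u$ by $\Pi_2u$ in the last integral. Since $\int_S(e\cdot\sigma)^2d\sigma=1/N$, we have $\int_S|Z_e|^2d\sigma=N-1$. Choose $e$ with $e\cdot Dg=|Dg|$ and apply Cauchy–Schwarz. ∎

**The inequality.** Since $r^2|\nabla u|^2=|Du|^2+|\nabla_\sigma u|^2$, formulas (1) and (2) give
$$
\|r\nabla u\|^2=a^2\|u\|^2+\|(D+a)u\|^2+\sum_\nu\alpha_\nu\|\Pi_\nu u\|^2. \tag{5}
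$$
The components of $g$ have the form (3), so $g$ is admissible. We use in turn (5), the bound $K\le N-1\le\alpha_\nu$ for $\nu\ge1$, Lemma 3, and (2):
$$
\begin{aligned}
\|r\nabla u\|^2-(a^2+K)\|u\|^2
&\ge\sum_\nu(\alpha_\nu-K)\|\Pi_\nu u\|^2\\
&\ge(2N-K)\|\Pi_2u\|^2-K\|\Pi_0u\|^2\\
&\ge(2N-K)(N-1)\|Dg\|^2-K\|(D+N)g\|^2\\
&=N\Big[2(N-1)a^2-K\big((a-1)^2+N-1\big)\Big]\|g\|^2\\
&\qquad+N\Big[2(N-1)-K\Big]\|(D+a)g\|^2 .
\end{aligned}
$$
The last step uses $(N-a)^2+(N-1)a^2=N\big((a-1)^2+N-1\big)$. Both brackets are nonnegative by the definition of $K$. This proves the inequality.

**Sharpness.** We use two curl-free fields, both compactly supported in $\mathbb R^N\setminus\{0\}$.

The field $u=\eta(r)\sigma$ is the gradient of a radial function, and $u=\Pi_1u$. By (4) and (5), $\|r\nabla u\|^2/\|u\|^2\to a^2+N-1$.

The field
$$u=N\nabla(x_1\eta)=\big((D+N)\eta\big)e_1+(D\eta)Z_{e_1}$$
is the sum of a term of degree $0$ and a term of degree $2$. By (4), $\|(D+a)u\|/\|\eta\|\to0$. So (4) and (5) give
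$$
\frac{\|r\nabla u\|^2}{\|u\|^2}\longrightarrow a^2+\frac{2N(N-1)a^2}{(N-a)^2+(N-1)a^2}=a^2+\frac{2(N-1)a^2}{(a-1)^2+N-1}.
$$
The smaller of the two limits is $a^2+K$. ∎

**Remark.** We discarded the term $\|(D+a)u\|^2$ in (5), so it can be kept as a remainder. It vanishes only if $r^au$ is constant along rays, which forces $u=0$. This recovers the fact, proved in [HT2], that no nonzero field of finite energy in this class attains the constant.

## 4. Proof of Theorem 2

Let $Y$ run through a real orthonormal basis of spherical harmonics. For $Y$ of degree $\nu$, write $h=h_Y$ and
$$
\mu=\nu+N-2,\qquad A=D+1-\nu,\qquad B=D+1+\mu .
$$
Then $AB=BA$, $\alpha_\nu=\nu\mu$ and $\alpha_\varepsilon-\alpha_\nu=(\varepsilon-\nu)(\varepsilon+\mu)$.

The $Y$-coefficient of $\phi$ is $rh$. Since $r^2\Delta=D^2+(N-2)D+\Delta_\sigma$, the $Y$-coefficient of $\Delta\phi$ is
$$r^{-2}(D-\nu)(D+\mu)(rh)=r^{-1}ABh.$$
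Now $u=\nabla\phi$ and $\Delta u=\nabla\Delta\phi$. Applying (1) to the scalar functions $\phi$ and $\Delta\phi$ and to their radial derivatives gives
$$
\begin{aligned}
\|u\|^2&=\sum_YI_Y,& I_Y&=\|(D+1)h\|^2+\alpha_\nu\|h\|^2,\\
\|r^2\Delta u\|^2&=\sum_YJ_Y,& J_Y&=\|(D-1)ABh\|^2+\alpha_\nu\|ABh\|^2,
\end{aligned} \tag{6}
$$
where the terms containing $\alpha_0=0$ are omitted.

**The inequality.** It suffices to show $J_Y\ge R_\nu I_Y$. Since $\varepsilon=1-a$, identity (2) gives
$$
J_Y\ge\big((\varepsilon-2)^2+\alpha_\nu\big)\|ABh\|^2,\qquad \|ABh\|^2\ge(\varepsilon+\mu)^2\|Ah\|^2. \tag{7}
$$
If $\nu=0$, then $I_Y=\|Ah\|^2$, and (7) gives $J_Y\ge R_0I_Y$.

If $\nu\ge1$, then $h$ itself is admissible, so (2) also gives $\|ABh\|^2\ge(\varepsilon-\nu)^2\|Bh\|^2$. We use the identity
$$
(\nu+\mu)(p^2+\nu\mu\,q^2)=\mu(p-\nu q)^2+\nu(p+\mu q)^2 \tag{8}
$$
twice, first with $(p,q)=((D+1)h,\,h)$ and then with $(p,q)=(\varepsilon,1)$:
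$$
\begin{aligned}
(\alpha_\varepsilon-\alpha_\nu)^2I_Y
&=(\varepsilon-\nu)^2(\varepsilon+\mu)^2\,\frac{\mu\|Ah\|^2+\nu\|Bh\|^2}{\nu+\mu}\\
&\le\frac{\mu(\varepsilon-\nu)^2+\nu(\varepsilon+\mu)^2}{\nu+\mu}\,\|ABh\|^2
=(\varepsilon^2+\alpha_\nu)\|ABh\|^2 .
\end{aligned}
$$
Together with the first inequality in (7), this gives $J_Y\ge R_\nu I_Y$.

**Sharpness.** For $\nu\ge1$, take $u=\nabla\big(r\eta(r)Y(\sigma)\big)$, so that $h=\eta$. For $\nu=0$, take $u=\eta(r)\sigma$, so that $Ah=\eta$. In either case each sum in (6) has a single term, and (4) gives $J_Y/I_Y\to R_\nu$. Finally, $R_\nu\to\infty$ as $\nu\to\infty$, so the minimum over $\nu$ exists. ∎
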